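\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{refthm}{Theorem}
\renewcommand{\therefthm}{\Alph{refthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tl}{\tilde{\ell}}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Restriction Theorem for\\ Fractional Derivatives of the Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f\in L^p(\R^n)$, and suppose that the trace of $\widehat f$ on a graph with non-vanishing Gaussian curvature lies in $H^\ell$. Goldberg and Lau proved that, for suitable exponents, the transverse derivative of $\widehat f$ of order $\beta$ then has a trace in $H^{-s}$. We give a short direct proof, which uses stationary phase, the Riesz--Thorin theorem, the Hardy--Littlewood--Sobolev inequality and one quadratic identity. The argument also covers the exponents which they left open. For integer $\beta$ and $p>1$, it shows that the necessary conditions of Goldberg and Stolyarov are sufficient.
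\end{abstract}
2020 Mathematics Subject Classification. 42B10; 42B20.

\section{Introduction}
\subsection{The derivative restriction problem}
For $f\in L^p(\R^n)$ with $1<p\le 2$, the Hausdorff--Young inequality defines $\widehat f$ only almost everywhere. Curvature can nevertheless give $\widehat f$ a trace on a hypersurface. Let $\Sigma\subset\R^n$ be the graph of a smooth function with invertible Hessian, let $\phi\in C_c^\infty(\Sigma)$, and put
\[
\kappa_p:=\frac{n+1}{p}-\frac{n+3}{2},\qquad \sigma_p:=\frac np-\frac{n+1}{2}.
\]
By the Tomas--Stein theorem \cite{Tomas,Stein}, $\phi\widehat f\in L^2(\Sigma)$ when $\kappa_p\ge0$. Cho, Guo and Lee \cite{CGL} obtained traces in negative Sobolev spaces for larger $p$. Goldberg and Stolyarov \cite{GS} went on to show, for $p>1$, that $\|\phi\nabla^k\widehat f\|_{H^{-s}(\Sigma)}\lesssim\|f\|_{L^p}$ exactly when $k\le s$, $k<\sigma_p$ and $2k-s\le\kappa_p$.

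They also discovered that one can have $s<k$ if the trace of $\widehat f$ itself is smooth. The relevant inequality is
\begin{equation}\label{grad}
\|\phi\nabla^k\widehat f\|_{H^{-s}(\Sigma)}\lesssim\|f\|_{L^p(\R^n)}+\|\phi\widehat f\|_{H^\ell(\Sigma)}.
\end{equation}
Write $\beta=k$. For $p>1$ and $0\le s<k$, their necessary conditions for \eqref{grad} are
\begin{gather}
0\le s<\beta\le s+1,\qquad 2\beta-s\le\kappa_p,\label{C1}\\
\ell\ge\tl:=\frac{\kappa_p(\beta-s)}{\kappa_p-\beta}.\label{C2}
\end{gather}
Note that \eqref{C1} forces $0<\beta<\kappa_p\le\sigma_p$ and $0<\tl\le\kappa_p$. Sufficiency was proved in \cite{GS} under further restrictions, some of them arithmetic.

Goldberg and Lau \cite{GL} removed the arithmetic restrictions by allowing real $\beta$. They work with $(-\Delta_{\xi_n})^{\beta/2}\widehat f$, the Fourier transform of $|2\pi x_n|^\beta f$, and with the inequality
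\begin{equation}\label{frac}
\|\phi(-\Delta_{\xi_n})^{\beta/2}\widehat f\|_{H^{-s}(\Sigma)}\lesssim\|f\|_{L^p(\R^n)}+\|\phi\widehat f\|_{H^\ell(\Sigma)}.
\end{equation}

\begin{refthm}[{\cite[Theorems 1 and 2]{GL}}]\label{thmGL}
Assume \eqref{C1}. Then \eqref{frac} holds in each of the following cases:
\begin{enumerate}
\item $p>1$, $\tl\le2$ and $\ell\ge\tl$;
\item $p=1$, $\tl\le2$ and $\ell>\tl$;
\item $p>1$, $2<\tl<\frac{2\kappa_p}{2\kappa_p-\sigma_p}$ and $\ell\ge2+\frac{\kappa_p}{\tl}(\tl-2)$.
\end{enumerate}
For $\beta\in\N$, the same is true of $\partial_{\xi_n}^\beta\widehat f$.
\end{refthm}

Their proof takes two results from \cite{GS}: a kernel estimate for the $\dot H^{-\gamma}(\Sigma)$ inner product, and an inhomogeneous Stein--Weiss inequality. It bounds a derivative of order $\beta$ in terms of one of order $2\beta$, returns to order $\beta$ by interpolation in an analytic family of operators, and closes the loop by absorption. Several ranges of $\tl$ are treated separately, and the doubling of the order is responsible for the losses when $\tl>2$. This suggests the following.

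\begin{description}
\item[Question] Can the derivative be compared directly with the trace of $\widehat f$, using only \eqref{C1} and \eqref{C2}?
\end{description}

\subsection{Results and outline}
We show that it can.

\begin{theorem}\label{thm1}
Let $1\le p<2$, and assume \eqref{C1} and \eqref{C2}. In the single case $(p,s,\beta)=(1,0,\kappa_1/2)$, assume also that $\ell>\tl$. Then \eqref{frac} holds for all $f\in L^p(\R^n)$ with $\phi\widehat f\in H^\ell(\Sigma)$. For $\beta\in\N$, the same is true of $\partial_{\xi_n}^\beta\widehat f$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} compares with the earlier results as follows.
\begin{itemize}
\item It contains Theorem \ref{thmGL}, since $2+\frac{\kappa_p}{\tl}(\tl-2)\ge\tl$ when $2<\tl\le\kappa_p$. The $L^2(\Sigma)$ estimate \cite[Theorem 1]{GL} is the case $s=0$ (that estimate is trivial for $\beta=0$).
\item No upper bound is imposed on $\tl$, so the range described as conjectural in \cite{GL} is included. For $p=1$, the endpoint $\ell=\tl$ is gained except in the one case named.
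\item Pairs with $s\ge\beta$ need no smoothness of the trace. They are covered by Lemma \ref{apriori} and the remark after it.
\end{itemize}
\end{remark}

For the full gradient, the conditions now match the necessary ones.

\begin{corollary}\label{cor}
Let $p>1$ and $k\in\N$, and assume \eqref{C1} and \eqref{C2} with $\beta=k$. Then \eqref{grad} holds for all $f\in\mathcal S(\R^n)$.
\end{corollary}

As in \cite{GL}, the power $|x_n|^\beta$ may be replaced by a more general weight. For $\beta>0$, let $\cW_\beta$ be the class of locally absolutely continuous $W:\R\to\mathbb C$ such that
\[
W(0)=0,\qquad |W'(t)|\le\beta|t|^{\beta-1}\quad\text{a.e.}
\]
In particular $|W(t)|\le|t|^\beta$. We write $Wf$ for the function $W(x_n)f(x)$.

\begin{theorem}\label{thm2}
Under the hypotheses of Theorem \ref{thm1},
\begin{equation}\label{main}
\sup_{W\in\cW_\beta}\|\phi\,\widehat{Wf}\|_{H^{-s}(\Sigma)}\lesssim\|f\|_{L^p(\R^n)}+\|\phi\widehat f\|_{H^\ell(\Sigma)}.
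\end{equation}
\end{theorem}

The choices $W(t)=|t|^\beta$ and, for $\beta\in\N$, $W(t)=t^\beta$ give Theorem \ref{thm1}. Theorem \ref{thm2} also contains \cite[Theorems 3 and 4]{GL}. Indeed, the function $S_{|u|^{\beta-1+ib}w}f$ estimated there is, up to a constant depending only on $\beta$, the trace of $\widehat{Wf}$ with $W(t)=\beta\int_0^t|r|^{\beta-1+ib}w(r)\,dr$ and $\|w\|_{L^\infty}\le1$.

Here is the idea. To estimate the part of the trace that oscillates at frequency $N$ along $\Sigma$, we cut off the values of $W$ at height $M=N^{s+\tl}$. The excess is supported where $|x_n|$ is large, and dispersion controls it. To the truncated weight $A$ we attach a second weight $B$ with $A^2+B^2=2M^2$. Up to an error, the squared norms of the traces of $\widehat{Af}$ and $\widehat{Bf}$ add up to $2M^2$ times that of $\widehat f$. We then discard the term with $B$.

The last step is modelled on the IMS localization formula of spectral theory; see \cite{Sigal}, and \cite{LY} for a version with integral kernels. The identity for a single weight, \eqref{single} below, is the starting point of \cite[Lemma 2]{GL}, and for $s=0$ we use it as they do. Lemma \ref{kernel} is a single-scale version of the kernel estimate of \cite{GS}, and we prove it here. Slicing in $x_n$ and integrating fractionally is a standard route to the Tomas--Stein theorem \cite[Chapter 11]{MS}, also followed in \cite{GS,GL}.

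Section \ref{blocks} fixes notation and proves three lemmas. Theorem \ref{thm2} is proved in Section \ref{proof}, and Corollary \ref{cor} in Section \ref{proofcor}.

\section{Definitions and building blocks}\label{blocks}
\subsection{Notation}
Put $d=n-1$, and from now on write points of $\R^n$ as $(x,t)\in\R^d\times\R$. The surface is $\Sigma=\{(\xi,h(\xi)):\xi\in U\}$, where $U\subset\R^d$ is open and $h\in C^\infty(U)$ is real with $\det\nabla^2h\ne0$ on $U$. Functions on $\Sigma$ are regarded as functions of $\xi$, so $\phi\in C_c^\infty(U)$. We set
\[
\|v\|_{2,\gamma}:=\|(1+|x|)^\gamma v\|_{L^2(\R^d)},\qquad\|\widehat v\|_{H^\gamma(\Sigma)}:=\|v\|_{2,\gamma},
\]
where $\widehat v(\xi)=\int e^{-2\pi ix\cdot\xi}v(x)\,dx$. Implicit constants depend only on $n$, $h$, $\phi$ and the exponents.

Fix $1\le p<2$. For $f\in L^p(\R^n)$ and $t,\tau\in\R$, write
\[
\kappa=\kappa_p,\quad\delta=d\Big(\frac1p-\frac12\Big)=\kappa+\frac2{p'},\quad f_t=f(\cdot,t),\quad g(t)=\|f_t\|_{L^p(\R^d)},\quad D=1+|t-\tau|.
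\]
Every error term will be reduced to
\begin{equation}\label{HLS}
\iint D^{\kappa-\delta}g(t)g(\tau)\,dt\,d\tau\lesssim\|f\|_{L^p}^2.
\end{equation}
Since $\kappa-\delta=-2/p'$, this is the one-dimensional Hardy--Littlewood--Sobolev inequality for $p>1$, and it is trivial for $p=1$.

Define $k_t$ by $\widehat{k_t}=\phi e^{-2\pi ith}$, and let $P_tv=k_t*v$. By Hausdorff--Young, $P_t:L^p\to L^2$ is bounded uniformly in $t$. Set
\[
\cR f:=\lim_{L\to\infty}\int_{-L}^LP_tf_t\,dt
\]
whenever the limit exists in $L^2_{\rm loc}(\R^d)$. For integrable $f$, the Fourier transform of $\cR f$ is $\phi(\xi)\widehat f(\xi,h(\xi))$. We shall see that $\cR f$ and $\cR(Wf)$ exist for all $f\in L^p$ under the hypotheses of Theorem \ref{thm2}, and depend continuously on $f$. They therefore represent the traces in \eqref{main}, which becomes
\begin{equation}\label{goal}
\|\cR(Wf)\|_{2,-s}\lesssim\|f\|_{L^p}+\|\cR f\|_{2,\ell}.
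\end{equation}

We use the stationary phase bound in its usual form, which is stable under small perturbations of the phase (see, for example, \cite[Theorem 1]{ABZ}). Fix an open set $V$ with $\supp\phi\subset V\Subset U$. There is $c>0$ such that
\begin{equation}\label{SP}
\Big|\int e^{2\pi i(z\cdot\xi-\lambda\Phi(\xi))}b(\xi)\,d\xi\Big|\lesssim\|b\|_{C^{d+1}}(1+|\lambda|)^{-d/2}\qquad(z\in\R^d,\ \lambda\in\R)
\end{equation}
for all smooth $b$ supported in $\supp\phi$ and all smooth real $\Phi$ with $\|\Phi-h\|_{C^{d+2}(V)}\le c$. In particular, $\|k_t\|_{L^\infty}\lesssim|t|^{-d/2}$. Choose $0<\varepsilon<\frac14$ so small that $V+B(0,\varepsilon)\Subset U$ and
\begin{equation}\label{eps}
\|h(\cdot+\zeta)-h\|_{C^{d+2}(V)}\le c|\zeta|/\varepsilon\qquad\text{for }|\zeta|\le\varepsilon.
\end{equation}

Finally we need dyadic cutoffs with small Fourier support. Let $\psi=|\widehat\theta|^2$, where $\theta\in C_c^\infty(B(0,\varepsilon/2))$ is non-negative and not identically zero. Then $\psi$ is a non-negative Schwartz function, it is positive for $|x|\le1$, and $\supp\widehat\psi\subset B(0,\varepsilon)$. Put
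\[
\chi_1=\psi,\qquad\chi_N(x)=|x/N|^{2n}\psi(x/N)\quad(N=2,4,8,\dots),\qquad\chi_\infty=1,
\]
and write $\langle v,w\rangle_N=\int\chi_Nv\overline w\,dx$ and $[v]_N^2=\langle v,v\rangle_N$. For finite $N$ we have $\supp\widehat{\chi_N}\subset B(0,\varepsilon/N)$ and $\|\widehat{\chi_N}\|_{L^1}\lesssim1$. Sums over $N$ always run over $N=1,2,4,\dots$.

For real $\gamma<n$ we have $\sum_NN^{2\gamma}\chi_N(x)\simeq(1+|x|)^{2\gamma}$. The smallest $N\ge|x|$ gives the lower bound. For the upper bound, use the factor $|x/N|^{2n}$ for larger $N$ and the decay of $\psi$ for smaller $N$. Hence
\begin{equation}\label{LP}
\|v\|_{2,\gamma}^2\simeq\sum_NN^{2\gamma}[v]_N^2\qquad(\gamma<n).
\end{equation}

\subsection{Estimating the kernel at one scale}
Let
\[
Q_N(t,\tau):=\langle P_tf_t,P_\tau f_\tau\rangle_N,\qquad\Lambda_N(t,\tau):=\min\Big(\frac1D,\frac{N^2}{|t\tau|}\Big)^{\delta},
\]
so that $\Lambda_\infty=D^{-\delta}$.

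\begin{lemma}\label{kernel}
We have $|Q_N(t,\tau)|\lesssim\Lambda_N(t,\tau)g(t)g(\tau)$, uniformly in $N=1,2,4,\dots,\infty$.
\end{lemma}

\begin{proof}
The operators $P_\tau^*\chi_NP_t$ are uniformly bounded on $L^2$. By the Riesz--Thorin theorem, it is enough to show that their integral kernels
\[
I=\int\chi_N(x)k_t(x-y)\overline{k_\tau(x-z)}\,dx
\]
satisfy $|I|\lesssim\min(1/D,N^2/|t\tau|)^{d/2}$. For $N=\infty$, this follows from Plancherel's theorem and \eqref{SP} with $b=|\phi|^2$.

Let $N$ be finite. The bounds $\|k_t\|_{L^2}\lesssim1$ and $\|k_t\|_{L^\infty}\lesssim|t|^{-d/2}$ give $|I|\lesssim\min(1,N^2/|t\tau|)^{d/2}$. This suffices unless
\[
|t-\tau|\ge\max(1,|t\tau|/N^2).
\]
In that case, assume by symmetry that $|\tau|\le|t|$. Then $\tau^2/N^2\le|t-\tau|\le|t-\tau|^2$, so $|\tau|\le N|t-\tau|$. Fourier inversion for $\chi_N$ and Plancherel's theorem give
\[
I=\int\widehat{\chi_N}(\zeta)e^{2\pi iz\cdot\zeta}\int e^{2\pi i((z-y)\cdot\xi-(t-\tau)\Phi_\zeta(\xi))}\phi(\xi)\overline{\phi(\xi+\zeta)}\,d\xi\,d\zeta,
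\]
where
\[
\Phi_\zeta=h-\frac{\tau}{t-\tau}\big(h(\cdot+\zeta)-h\big).
\]
Only $|\zeta|\le\varepsilon/N$ contributes, and there $\|\Phi_\zeta-h\|_{C^{d+2}(V)}\le c$ by \eqref{eps}. So \eqref{SP} yields $|I|\lesssim D^{-d/2}$.
\end{proof}

Two properties of $\Lambda_N$ will be used:
\begin{align}
\Lambda_N&\le N^{2\gamma}|t\tau|^{-\gamma}D^{\gamma-\delta}&&(0\le\gamma\le\delta),\label{L1}\\
\sum_NN^{-2\gamma}\Lambda_N&\lesssim|t\tau|^{-\gamma}D^{\gamma-\delta}&&(0<\gamma<\delta).\label{L2}
\end{align}
The first bounds a minimum by a geometric mean. The second follows by summing two geometric series, which meet at $N^2=|t\tau|/D$.

Assume from now on that $\kappa\ge0$, so that $\Lambda_N\le D^{\kappa-\delta}$. If $A$ and $B$ are bounded functions of $t$, then
\begin{equation}\label{expand}
\langle\cR(Af),\cR(Bf)\rangle_N=\iint A(t)\overline{B(\tau)}\,Q_N(t,\tau)\,dt\,d\tau,
\end{equation}
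and the integral converges absolutely by Lemma \ref{kernel} and \eqref{HLS}. Indeed, when $f$ vanishes for large $|t|$ this is Fubini's theorem, and the case $A=B=1$, $N=\infty$ gives the Tomas--Stein bound $\|\cR f\|_{L^2}\lesssim\|f\|_{L^p}$. The limit defining $\cR f$ therefore exists in $L^2$ for every $f\in L^p$, and \eqref{expand} passes to the limit.

Next we recover the part of \cite[Lemmas 3 and 4]{GL} that we need, together with its analogue for smaller $\beta$.

\begin{lemma}\label{apriori}
Let $0<\beta\le\kappa$ and $s\ge\beta$, with $s>\beta$ if $p=1$ and $\beta=\kappa$. If $|W(t)|\le|t|^\beta$, then $\cR(Wf)$ exists for all $f\in L^p(\R^n)$, and $\|\cR(Wf)\|_{2,-s}\lesssim\|f\|_{L^p}$.
\end{lemma}

\begin{proof}
As above, it suffices to prove the bound when $f$ vanishes for large $|t|$. If $\beta<\delta$, then \eqref{LP}, Lemma \ref{kernel} and \eqref{L2} give
\[
\|\cR(Wf)\|_{2,-\beta}^2\lesssim\iint|t\tau|^\beta\sum_NN^{-2\beta}\Lambda_N\,g(t)g(\tau)\,dt\,d\tau\lesssim\iint D^{\beta-\delta}g(t)g(\tau)\,dt\,d\tau,
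\]
and \eqref{HLS} applies. Otherwise $p=1$ and $\beta=d/2<s$. Then $\|k_t\|_{L^\infty}\lesssim|t|^{-\beta}$ gives $\|\cR(Wf)\|_{L^\infty}\lesssim\|f\|_{L^1}$, and $(1+|x|)^{-s}\in L^2(\R^d)$.
\end{proof}

\begin{remark}
We will not need the range $\kappa<\beta<\sigma_p$, $\beta\ge0$, but the same computation handles it, for either sign of $\kappa$. Put $\alpha=\beta-\kappa\in(0,1/p')$ and $s=2\beta-\kappa\in(0,\delta)$. Then \eqref{L2} with $\gamma=s$ leads to the kernel $|t\tau|^{-\alpha}|t-\tau|^{2\alpha-2/p'}$. For such $\alpha$, this kernel defines a bounded form on $L^p(\R)\times L^p(\R)$ by the classical Stein--Weiss inequality \cite{SW}.
\end{remark}

\subsection{A comparison lemma}
Let $A$ be real and bounded. Substituting $2A(t)A(\tau)=A(t)^2+A(\tau)^2-|A(t)-A(\tau)|^2$ into \eqref{expand}, we get
\begin{equation}\label{single}
[\cR(Af)]_N^2=\operatorname{Re}\langle\cR(A^2f),\cR f\rangle_N-\frac12\iint|A(t)-A(\tau)|^2Q_N(t,\tau)\,dt\,d\tau.
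\end{equation}
The main simplification in this paper is that the term with $A^2$ can be removed.

\begin{lemma}\label{compare}
If $M>0$ and $A:\R\to[-M,M]$ is measurable, then
\[
[\cR(Af)]_N^2\le2M^2[\cR f]_N^2+\iint|A(t)-A(\tau)|^2\,|Q_N(t,\tau)|\,dt\,d\tau.
\]
\end{lemma}

\begin{proof}
Let $B=\sqrt{2M^2-A^2}$. Adding \eqref{single} for $A$ and for $B$ gives
\[
[\cR(Af)]_N^2+[\cR(Bf)]_N^2=2M^2[\cR f]_N^2-\frac12\iint\big(|A(t)-A(\tau)|^2+|B(t)-B(\tau)|^2\big)Q_N\,dt\,d\tau.
\]
The function $y\mapsto\sqrt{2M^2-y^2}$ is $1$-Lipschitz on $[-M,M]$, so $|B(t)-B(\tau)|\le|A(t)-A(\tau)|$. Since $[\cR(Bf)]_N^2\ge0$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{proof}
We prove \eqref{goal}. Taking real and imaginary parts, we may assume that $W$ is real. For $M>0$, the truncation
\[
W_M:=\max(-M,\min(W,M))
\]
again lies in $\cW_\beta$. Moreover $W_Mf=W\cdot\min(1,M/|W|)f$, and $\min(1,M/|W|)f\to f$ in $L^p$ as $M\to\infty$. Since $\beta<\kappa$, Lemma \ref{apriori} shows that $\cR(W_Mf)\to\cR(Wf)$ in $L^2_{\rm loc}$. By Fatou's lemma we may therefore assume that $W$ is bounded. None of the constants below depends on that bound.

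\subsection{The case $s>0$}\label{positive}
Put $\mu=\frac{\kappa-s}{\kappa-\beta}$. Then $\mu\beta=s+\tl$, and \eqref{C1} gives $1<\mu\le2$. At scale $N$ we truncate at height
\[
M=N^{\mu\beta}=N^{s+\tl},\qquad\text{and set}\quad A_N:=W_M.
\]
The difference $W-A_N$ is at most $|t|^\beta$ in modulus, and it vanishes unless $|t|>N^\mu$. We have
\[
[\cR(Wf)]_N^2\le2[\cR((W-A_N)f)]_N^2+2[\cR(A_Nf)]_N^2.
\]
Apply \eqref{expand} to the first term and Lemma \ref{compare} to the second. Then multiply by $N^{-2s}$ and sum over $N$. By \eqref{LP} and Lemma \ref{kernel},
\begin{equation}\label{split}
\|\cR(Wf)\|_{2,-s}^2\lesssim\sum_NN^{2\tl}[\cR f]_N^2+\iint(K_1+K_2)\,g(t)g(\tau)\,dt\,d\tau,
\end{equation}
where
\[
K_1=\sum_{N^{2\mu}<|t\tau|}N^{-2s}|t\tau|^\beta\Lambda_N,\qquad K_2=\sum_NN^{-2s}|A_N(t)-A_N(\tau)|^2\Lambda_N.
\]
Since $\tl\le\kappa<n$, the first sum in \eqref{split} is comparable to $\|\cR f\|_{2,\tl}^2\le\|\cR f\|_{2,\ell}^2$. By \eqref{HLS}, it remains to check that $K_1+K_2\lesssim D^{\kappa-\delta}$ for $t\tau\neq0$.

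For $K_1$, use \eqref{L1} with $\gamma=\kappa$. As $\kappa-s=\mu(\kappa-\beta)$ and $\beta<\kappa$,
\[
K_1\le D^{\kappa-\delta}\sum_{N^{2\mu}<|t\tau|}\Big(\frac{N^{2\mu}}{|t\tau|}\Big)^{\kappa-\beta}\lesssim D^{\kappa-\delta}.
\]

For $K_2$, suppose first that $|t-\tau|\le|t|/2$. Then $|\tau|\simeq|t|$, and since $0<\beta-s\le1$,
\[
|A_N(t)-A_N(\tau)|\le|W(t)-W(\tau)|\lesssim|t|^\beta\,\frac{|t-\tau|}{|t|}\le|t|^\beta\Big(\frac{|t-\tau|}{|t|}\Big)^{\beta-s}\le|t|^sD^{\beta-s}.
\]
Since $0<s<\kappa\le\delta$, we may use \eqref{L2} with $\gamma=s$. This gives
\[
K_2\lesssim|t|^{2s}D^{2\beta-2s}\,|t\tau|^{-s}D^{s-\delta}\lesssim D^{2\beta-s-\delta}.
\]

Suppose instead that $|t-\tau|>|t|/2$. Then $|t|,|\tau|\le3D$. As $\mu\le2$, both $|A_N(t)|$ and $|A_N(\tau)|$ are at most $\min(3D,N^2)^\beta$. Using $\Lambda_N\le D^{-\delta}$ and $0<s<2\beta$, we again find
\[
K_2\lesssim D^{-\delta}\sum_NN^{-2s}\min(D,N^2)^{2\beta}\lesssim D^{2\beta-s-\delta}.
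\]
Because $2\beta-s\le\kappa$, we have $K_2\lesssim D^{\kappa-\delta}$ in both cases. This proves \eqref{goal} for $s>0$.

\subsection{The case $s=0$}
Now $\beta\le1$ and $2\beta\le\kappa$, so $|W(t)-W(\tau)|^2\lesssim|t-\tau|^{2\beta}\le D^\kappa$. Identity \eqref{single} with $N=\infty$, together with Lemma \ref{kernel} and \eqref{HLS}, gives
\[
\|\cR(Wf)\|_{L^2}^2\lesssim\|\cR(W^2f)\|_{2,-\ell}\,\|\cR f\|_{2,\ell}+\|f\|_{L^p}^2.
\]
It is therefore enough to show that
\begin{equation}\label{square}
\|\cR(W^2f)\|_{2,-\ell}\lesssim\|f\|_{L^p}+\|\cR f\|_{2,\ell}.
\end{equation}
Observe that $W^2\in\cW_{2\beta}$. If $2\beta=\kappa$, then $\ell\ge\tl=\kappa$, with strict inequality when $p=1$, and \eqref{square} follows from Lemma \ref{apriori}. If $2\beta<\kappa$, then
\[
0<2\beta-\tl=\frac{\beta(\kappa-2\beta)}{\kappa-\beta}\le\min(1,\kappa-2\beta),\qquad\frac{\kappa(2\beta-\tl)}{\kappa-2\beta}=\tl.
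\]
So \eqref{C1} and \eqref{C2} hold with $(2\beta,\tl)$ in place of $(\beta,s)$. Since $0<\tl\le\ell$, Section \ref{positive} gives \eqref{square}. This completes the proof of Theorem \ref{thm2}, and hence of Theorem \ref{thm1}. \qed

\section{Proof of Corollary \ref{cor}}\label{proofcor}
Let $G_j(\xi)=(\partial_{\xi_n}^j\widehat f)(\xi,h(\xi))$, and choose $\tilde\phi\in C_c^\infty(U)$ equal to $1$ near $\supp\phi$. For smooth $F$ and $i<n$, the chain rule gives $(\partial_iF)|_\Sigma=\partial_i(F|_\Sigma)-(\partial_ih)(\partial_nF)|_\Sigma$. We iterate this and move $\phi$ inside the derivatives by the Leibniz rule. Each component of $\phi\,(\nabla^k\widehat f)|_\Sigma$ is then a combination, with coefficients in $C_c^\infty(U)$, of terms
\[
\partial^\alpha(\phi G_j)\quad(|\alpha|+j=k)\qquad\text{and}\qquad\partial^\alpha(\tilde\phi G_j)\quad(|\alpha|+j\le k-1).
\]
Since $k-1\le s$, it follows that
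\[
\|\phi\nabla^k\widehat f\|_{H^{-s}(\Sigma)}\lesssim\sum_{j=0}^k\|\phi G_j\|_{H^{k-j-s}(\Sigma)}+\sum_{j=0}^{k-1}\|\tilde\phi G_j\|_{H^{-j}(\Sigma)}.
\]
The second sum is $\lesssim\|f\|_{L^p}$ by the Tomas--Stein bound and Lemma \ref{apriori}, applied with the cutoff $\tilde\phi$. In the first sum, the term $j=0$ is at most $\|\phi\widehat f\|_{H^\ell(\Sigma)}$, because $k-s\le\tl\le\ell$. For $1\le j\le k$, the pair $(j,s-k+j)$ satisfies \eqref{C1}, and its threshold in \eqref{C2} is $\kappa(k-s)/(\kappa-j)\le\tl$. Theorem \ref{thm1} bounds these remaining terms. \qed

\end{document}
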